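\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Rates of convergence in a thin film Muskat problem]{Rates of convergence to self-similarity in a thin film Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The speed at which weak solutions of the gravity driven thin film Muskat problem become self-similar is studied. In self-similar variables, the relative energy decays exponentially in every dimension $d\ge2$, for all values of the parameters. In one dimension the same is true except for two explicit families of limit profiles, for which the rates are $t^{-4}$ and $t^{-2}$. Both exponents are attained on open sets of initial data.
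\end{abstract}

\maketitle

\section{Introduction}

This paper is about the rate at which non-negative solutions of the thin film Muskat problem
\begin{equation}\label{TFM}
\left\{
\begin{array}{rcl}
\p_t f&=&\dv\big(f\nabla((1+R)f+Rg)\big),\\[1ex]
\p_t g&=&R_\mu\dv\big(g\nabla(f+g)\big),
\end{array}\right.
\qquad (t,x)\in(0,\infty)\times\R^d,
\end{equation}
approach self-similar solutions. The unknowns are the thicknesses of two fluid layers in a porous medium, and the positive constants $R$ and $R_\mu$ are determined by the ratios of the densities and viscosities \cite{EMM12,JM14}.

\medskip
\paragraph{\bf Large time behavior}
For $d=1$, Lauren\c cot and Matioc \cite{LM17} classified the self-similar profiles, which form a continuum when $R_\mu$ is large or small. They proved that the weak solutions constructed in \cite{LM13} converge to one of them. For $d=2$, Ait Hammou Oulhaj, Canc\`es, Chainais-Hillairet, and Lauren\c cot \cite{ACCL19} proved convergence to a unique profile. Both proofs use compactness and leave the rate open. Exponential decay is observed numerically in \cite{ACCL19}.

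For a single fluid, exponential convergence in self-similar variables follows from an entropy--entropy dissipation inequality \cite{CT00,DD02,Ot01}. For systems, it is known for the analogue of \eqref{TFM} on a bounded interval \cite{ELM11}, and for general classes of cross-diffusion systems on bounded domains \cite{GJ26}; there the equilibria are constant. With compactly supported equilibria, the closest results are those of Beck, Matthes, and Zizza \cite{BMZ} and Matthes and Parsch \cite{MP}. They require a small coupling which vanishes to first order when one component does, and so do not apply to \eqref{TFM}.

\medskip
\paragraph{\bf Rates of convergence}
We treat all parameters and all dimensions. For $R<R_\mu<1+R$, a piecewise linear change of unknowns reduces the problem to the scalar inequality. Outside this range one fluid may be expelled from a gap around the origin. Mass located in the gap contributes linearly to the energy, and near the origin it dissipates very little. We therefore combine a local inequality with a truncated energy, which discounts the energy released by mass leaving the gap. This yields exponential convergence, apart from the following situation.

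\medskip
\paragraph{\bf Slow leakage}
If $d=1$, one layer of the profile may touch zero like $x^2$ at the origin and separate two reservoirs of fluid. Heuristically, an excess mass $\Delta$ on one side opens a neck of height $\Delta$ and width $\Delta^{1/2}$. The flux through the neck is of order $\Delta^{3/2}$, so that $\Delta\sim t^{-2}$. We prove the corresponding upper and lower bounds. In the variables of \eqref{TFM}, the convergence is then only logarithmic.

\medskip
\paragraph{\bf Outline}
The results are stated in Section~\ref{S:main}. Section~\ref{S:ineq} contains the functional inequalities. Exponential convergence is proved in Section~\ref{S:exp} and algebraic convergence in Section~\ref{S:alg}. A chain rule for weak solutions is given in the Appendix.

\section{Main results}\label{S:main}

\subsection{Alternative formulation}
After passing to self-similar variables and multiplying the unknowns by constants, \eqref{TFM} becomes the following system for $u=(f,g)$:
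\begin{equation}\label{RS}
\p_tf=\dv(f\nabla p),\quad \p_tg=\dv(g\nabla q),\quad
\begin{pmatrix}p\\q\end{pmatrix}=Au+\begin{pmatrix}V\\V\end{pmatrix},\quad
A=\begin{pmatrix}a_1&b\\b&a_2\end{pmatrix}.
\end{equation}
Here $V=|x|^2/2$, and $(a_1,b,a_2)$ is a positive multiple of $(1+R,R_\mu,R_\mu^2/R)$. Thus $b>0$ and $A$ is positive definite. The energy and its dissipation are
\[
E(u)=\int \Big(\frac12Au\cdot u+(f+g)V\Big),\qquad I(u)=\int D,\qquad D=f|\nabla p|^2+g|\nabla q|^2,
\]
with $I(u)=\infty$ if $u\notin H^1$. Let $\cX=L^2\cap L^1((1+|x|^2)dx)$, and let $\cK$ be the set of non-negative pairs in $\cX$ with two given positive masses.

A \emph{weak solution} is a distributional solution $u:[0,\infty)\to\cK$ of \eqref{RS} which is locally bounded in $\cX$, continuous in time in the sense of distributions, and satisfies $u\in L^2(0,T;H^1)$ and $I(u)\in L^1(0,T)$ for all $T$. The solutions of \cite{LM17,ACCL19} are of this kind. By Lemma~\ref{L:chain}, every weak solution satisfies $\frac{d}{dt}E(u)=-I(u)$.

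For $d=1$, let $\eta^2$ be the ratio of the volumes of the two fluids in \eqref{TFM}, and let $\Theta=R/(\eta^2R_\mu)$. If $(f,g)$ solves the rescaled system of \cite{LM17}, then $(f,\Theta g)(3t)$ solves \eqref{RS}, the above multiple being $3\eta^2$. We use the following facts from \cite[Theorems~2.1 and~2.2, Proposition~3.9]{LM17}. There are thresholds $0<R_\mu^m<R_\mu^-<R_\mu^+<R_\mu^M$, depending on $R$ and $\eta$, with
\[
R_\mu^-=\frac{R^3(1+R)}{R^3+(\eta^2(1+R)+R)^2},\qquad R_\mu^+=R+\Big(\frac{1+\eta^2}{\eta^2}\Big)^2 .
\]
The steady states form a curve $(U_\ell)_{\ell\in[\ell_-,\ell_+]}$, which is a single point exactly when $R_\mu\in[R_\mu^-,R_\mu^+]$. Its end points are mirror images of each other and are the only points of maximal energy. Every solution provided by \cite[Theorem~4.1]{LM17} converges in $\cX$ to some $U_\ell$.

\subsection{Main results}
If $u(t)$ converges to $U=(F,G)$, we write $e(t)=E(u(t))-E(U)$. In the three theorems below, $\|u(t)-U\|_\cX^2\le Ce(t)$ for large $t$. The constant $c>0$ depends only on the parameters and on $U$, while $C$ may depend on the solution.

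\begin{thm}[Rates in one dimension]\label{T1}
Let $d=1$, let $u$ be a solution provided by \cite[Theorem~4.1]{LM17}, and let $U=U_\ell$ be its limit.
\begin{itemize}
\item[$(i)$] If $R_\mu\in\{R_\mu^-,R_\mu^+\}$, then $e(t)\le Ct^{-4}$.
\item[$(ii)$] If $R_\mu\in(R_\mu^m,R_\mu^-)\cup(R_\mu^+,R_\mu^M)$ and $\ell\in\{\ell_-,\ell_+\}$, then $e(t)\le Ct^{-2}$.
\item[$(iii)$] In all other cases, $e(t)\le C\exp(-ct)$.
\end{itemize}
The exponents are optimal. For each profile $U$ in $(i)$ or $(ii)$, there is a non-empty relatively open subset of $\cK$ such that every such solution starting there converges to $U$ and satisfies, for large $t$,
\[
\|u(t)-U\|_1\ge ct^{-2},\qquad e(t)\ge ct^{-4}\ \text{ in case }(i),\qquad e(t)\ge ct^{-2}\ \text{ in case }(ii).
\]
\end{thm}

Hence all these solutions converge exponentially if and only if $R_\mu\notin(R_\mu^m,R_\mu^-]\cup[R_\mu^+,R_\mu^M)$.

\begin{thm}[Rates in higher dimensions]\label{T2}
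Let $d\ge2$. For all parameters and masses, every weak solution converges to the minimizer $U$ of $E$ in $\cK$, and $e(t)\le C\exp(-ct)$.
\end{thm}

\begin{thm}[A global inequality]\label{T3}
Let $d\ge1$ and $b<\min\{a_1,a_2\}$, that is, $R<R_\mu<1+R$. Let $U$ be the minimizer of $E$ in $\cK$. There is $C_A$, depending only on $A$, such that
\[
E(u)-E(U)\le C_AI(u),\qquad u\in\cK .
\]
In particular, $e(t)\le e(0)\exp(-t/C_A)$ for every weak solution.
\end{thm}

We do not determine the best exponential rates. The rate $t^{-2}$ for the norm is sharp in Theorem~\ref{T1}~$(i)$. In case $(ii)$, sharpness is proved only for the energy.

\section{Entropy--entropy dissipation inequalities}\label{S:ineq}

We write $P,Q$ for the values of $p,q$ at $U$, and $w=u-U$. The constants $c$ and $C$, and those implied by $\ls$, $\gs$, and $\asymp$, may depend on $A$, $d$, $U$, and on auxiliary parameters once these are fixed. They never depend on the small parameters $\kappa$ and $\e$.

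\subsection{The global inequality}

\begin{proof}[Proof of Theorem~\ref{T3}]
Here constants depend only on $A$. Let $u\in\cK\cap H^1$ and $y=Au$, and set
\[
N_1=y_1-\frac{b}{a_2-b}(y_2-y_1)_+,\qquad N_2=y_2-\frac{b}{a_1-b}(y_1-y_2)_+ .
\]
On the cone $\{y_1\ge y_2\}=\{(a_2-b)g\le(a_1-b)f\}$ we have $N_1=y_1$, $N_2=g\det A/(a_1-b)\le N_1$, and
\[
\nabla(N_1+V)=\nabla p,\qquad \nabla(N_2+V)=\frac{a_1\nabla q-b\nabla p}{a_1-b}.
\]
Symmetric formulas hold on the other cone. Therefore $u\mapsto(N_1,N_2)$ is a bi-Lipschitz bijection of $[0,\infty)^2$, with $N_1\asymp f$, $N_2\asymp g$, and $N_i|\nabla(N_i+V)|^2\ls D$.

Let $B_i=(\mu_i-V)_+$ have the same mass as $N_i$. The scalar inequality \cite{CT00,DD02,Ot01} reads
\[
\int\Big(\frac12(N_i-B_i)^2+N_i(V-\mu_i)_+\Big)\le\frac12\int N_i|\nabla(N_i+V)|^2 .
\]
Let $\tilde U$ be the pair corresponding to $(B_1,B_2)$. If, say, $\mu_1\ge\mu_2$, then $A\tilde U=\big(B_1,\frac b{a_1}B_1+(1-\frac b{a_1})B_2\big)$. Hence there are constants $\lambda_i$ such that $T_i=(A\tilde U)_i+V-\lambda_i$ satisfies $0\le T_i\le(V-\mu_i)_+$. In particular $T_i\tilde U_i=0$. Expanding $E$ around $\tilde U$, we find that on $\cK$ it differs by a constant from the non-negative functional
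\[
u\mapsto\int\Big(\frac12A(u-\tilde U)\cdot(u-\tilde U)+T_1f+T_2g\Big).
\]
So $E(u)-E(U)$ is at most the value of this functional at $u$, which is $\ls I(u)$.

Finally, the Euler--Lagrange conditions for $U$ state that $P\ge\lambda$ and $Q\ge\mu$ for some constants, with equality on $\{F>0\}$ and $\{G>0\}$ respectively. Since $P,Q\ge V$, the expansion of $E$ around $U$ gives $\|w\|_\cX^2\le Ce$ when $e$ is small.
\end{proof}

\subsection{Self-similar profiles}\label{S:prof}
Since $b^2<a_1a_2$, after exchanging the fluids if necessary we may assume from now on that $a_1\le b<a_2$. Set
\[
k=\frac b{a_1}-1\ge0,\quad \nu=a_2-\frac{b^2}{a_1},\quad k'=1-\frac b{a_2}>0,\quad \nu'=a_1-\frac{b^2}{a_2},
\]
so that
\begin{equation}\label{pq}
q=\frac b{a_1}p+\nu g-kV,\qquad p=\frac b{a_2}q+\nu'f+k'V .
\end{equation}
A \emph{profile} is a locally Lipschitz $U\in\cK$ with $I(U)=0$ which is radial if $d\ge2$. We describe it along rays from the origin, with $r=|x|$. If $d=1$, the two rays are labelled $\pm$, and $\alpha,\beta,\gamma,\mu$ below may depend on the ray.

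Where $F>0$, the derivative $\p_rF$ equals $-k'r/\nu'$ or $-r/a_1$. So $\{F>0\}=\{r<\beta\}$, and $P$ equals a constant $\lambda$ there. Where $G>0$, we have $\p_rG=kr/\nu$ for $r<\beta$ and $\p_rG=-r/a_2$ for $r>\beta$. Hence, unless $G$ vanishes on the whole ray, its support on the ray is $[\alpha,\gamma]$ with $0\le\alpha<\beta<\gamma$, and $Q$ equals a constant $\mu$ there. If $G(0)=0$, then $k>0$.

A ray on which $G\equiv0$ is called \emph{empty}; this requires $d=1$. On such a ray we set $\alpha=\beta/2$ and $\mu=Q(\alpha)$, and we define $\gamma>\beta$ by $Q(\gamma)=\mu$.

The \emph{gap} is the set $\{s>0\}$, where $s=\alpha-r$. On its closure, $F\gs1$, $G=0$, and $\nabla Q=-kx$. Moreover,
\begin{equation}\label{pot}
P-\lambda\asymp(r^2-\beta^2)_+,\qquad (Q-\mu)_+\asymp(r^2-\gamma^2)_++s_+,
\end{equation}
and $Q\ge\mu$ except on the part $(\alpha,\gamma)$ of an empty ray.

If $d=1$ we orient the line so that $\mu_+\ge\mu_-$. We put $\Delta=\int_0^\infty(g-G)$ if $d=1$ and $G(0)=0$, and $\Delta=0$ otherwise. For $u\in\cK$,
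\begin{equation}\label{exp}
E(u)-E(U)=\int\Big(\frac12Aw\cdot w+(P-\lambda)f+(Q-\mu)g\Big)+(\mu_+-\mu_-)\Delta .
\end{equation}
In particular, for $d\ge2$ a profile is the minimizer. There are five types of profiles:
\begin{itemize}
\item[(A)] $G(0)>0$, or $d\ge2$ and $\alpha=0$;
\item[(B)] $\alpha>0$ on every ray;
\item[(C)] $d=1$, $\alpha_+=0$, and the left ray is empty;
\item[(D)] $d=1$, $\alpha_+=0<\alpha_-$, and no ray is empty;
\item[(E)] $d=1$, $G(0)=0$, and $\alpha_\pm=0$; then $U$ is even.
\end{itemize}
For $d=1$ and $R_\mu\ge1+R$, the types are identified in \cite[Propositions~3.3 and~3.9, Lemmas~A.1 and~A.2]{LM17}. Type (E) occurs exactly when $R_\mu=R_\mu^+$. Type (D) occurs exactly when $R_\mu^+<R_\mu<R_\mu^M$ and $\ell=\ell_\pm$. Type (C) occurs exactly when $R_\mu=R_\mu^M$ and $\ell=\ell_\pm$. For $R_\mu\le R$ the same holds with the thresholds $R_\mu^-$ and $R_\mu^m$, by \cite[Lemma~3.2]{LM17}. Cases $(i)$ and $(ii)$ of Theorem~\ref{T1} thus correspond to types (E) and (D).

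\subsection{First properties}
Fix $\kappa_0\in(0,1/4]$ such that $4\sqrt{\kappa_0}\le\alpha$ whenever $\alpha>0$. For $0<\kappa\le\kappa_0$, let $\omega=1$ on $\{s\le\kappa\}$ and $\omega=\max\{\kappa,\kappa^2/s^2\}$ on $\{s>\kappa\}$. We define
\begin{align*}
D_\kappa&=f|\nabla p|^2+\omega g|\nabla q|^2+(1-\omega)\big(g|\nabla q+kx|^2+g^2\big),\qquad I_\kappa=\int D_\kappa,\\
\cR_\kappa&=\|w\|_2^2+\int(P-\lambda)f+\int_{\{s<2\kappa\}}(Q-\mu)_+g .
\end{align*}
Then $\kappa I\le I_\kappa$, and $I_\kappa=I$ if there is no gap. By \eqref{pot}, $\|w\|_\cX^2\ls\cR_\kappa$ when $\cR_\kappa\le1$. Furthermore,
\begin{equation}\label{Dk}
\begin{gathered}
D\le4D_\kappa\quad\text{on }\{s\le2\kappa\},\\
D\ls D_\kappa+g\quad\text{and}\quad g^2+\kappa|x|^2g\ls D_\kappa\quad\text{on }\{s\ge2\kappa\}.
\end{gathered}
\end{equation}
Let $m$ be the integral of $g$ over $\{s>\kappa_0\}$, so that $m^2\ls I_\kappa$ if $2\kappa\le\kappa_0$. Let $m_0$ be the integral of $g$ over the part $\{r>\alpha/2\}$ of the empty ray, with $m_0=0$ if there is none.

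The dissipation does not control $\nabla f$ and $\nabla g$ separately. It does control the gradients of
\[
M=\min\Big\{f,\frac{a_1f+bg}{a_1+b}\Big\}\asymp f,\qquad N=\min\Big\{g,\frac{bf+a_2g}{b+a_2}\Big\}\asymp g .
\]
The map $u\mapsto(M,N)$ is a bi-Lipschitz bijection of $[0,\infty)^2$. By \eqref{pq},
\begin{align*}
&N=g,&&(a_1+b)\nabla M=\nabla p-x,&&\nu\nabla N=\nabla q-\tfrac b{a_1}\nabla p+kx&&\text{on }\{g\le f\},\\
&M=f,&&(b+a_2)\nabla N=\nabla q-x,&&\nu'\nabla M=\nabla p-\tfrac b{a_2}\nabla q-k'x&&\text{on }\{g>f\}.
\end{align*}
Consequently,
\begin{equation}\label{MN}
\nabla M=-\theta_Mx+\varrho_M,\quad\nabla N=-\theta_Nx+\varrho_N,\quad M|\varrho_M|^2+N|\varrho_N|^2\ls D .
\end{equation}
The coefficients $\theta_M,\theta_N$ are constant on each of the two sets. They are positive, except that $\theta_N=-k/\nu$ on $\{g\le f\}$.

\begin{lemma}\label{L:Poi}
\begin{itemize}
\item[$(i)$] Let $\Omega$ be a ball, an interval, a half-line, or the exterior of a ball in dimension $d\ge2$. If $n\ge0$ and $\bar m=\int_\Omega n$ is small, then
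\[
\int_\Omega n^2\ls\bar m^{1/(d+1)}\Big(\bar m+\int_\Omega n|\nabla n|^2\Big).
\]
\item[$(ii)$] Fix a ball $B$ and $\vartheta>0$. If $\|w\|_2$ is small, then
\[
\int_{B\cap\{|w|>\vartheta\}}(1+|u|^3)\ls\|w\|_2^{4/d}\big(I_\kappa+\|w\|_2^2\big).
\]
If in addition $d=1$ and $I\le1$, then $|w|\le\vartheta$ on $B$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Poincar\'e's inequality
\[
\int_\Omega\phi^2\ls|\{\phi\ne0\}|^{2/d}\int_\Omega|\nabla\phi|^2,
\]
which holds when $\{\phi\ne0\}$ has small measure. For $(i)$, take $\phi=(n-l)_+$ with $l=\bar m^{1/(d+1)}$. Then use $n^2\le2ln+4\phi^2$, $|\{\phi\ne0\}|\le\bar m/l$, and $|\nabla\phi|^2\le n|\nabla n|^2/l$.

For $(ii)$, let $M_U,N_U$ be the values of $M,N$ at $U$, and set
\[
\varphi=|M^{3/2}-M_U^{3/2}|+|N^{3/2}-N_U^{3/2}| .
\]
By \eqref{Dk} and \eqref{MN}, $|\nabla\varphi|^2\ls D_\kappa+1+|u|$ on $B$. Take $\phi=(\varphi-l)_+$ with $l>0$ small and fixed. Then $1+|u|^3\ls\phi^2$ on $\{|w|>\vartheta\}$, and $1+|u|\ls|w|^2$ on $\{\phi\ne0\}$. This gives the inequality. For $d=1$, the same bounds give $\sup_B\phi^2\ls\|w\|_2^2(I+\|w\|_2^2)$.
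\end{proof}

\subsection{A local inequality}

\begin{prop}\label{P:coer}
There is $\delta>0$ such that, for all $\kappa\in(0,\kappa_0]$ and $u\in\cK$ with $\cR_\kappa\le\delta$,
\begin{equation}\label{coer}
\cR_\kappa\ls I_\kappa+\Delta^2+m_0^{3/2}+\kappa m_0 .
\end{equation}
For types {\rm(D)} and {\rm(E)} there are constants $v_-<0<v_+$ such that, for each $\vartheta>0$,
\begin{equation}\label{level}
\int_{\{\alpha_\pm<\pm x<\beta_\pm\}}|g-G-v_\pm\Delta|^2\le\vartheta\Delta^2+C_\vartheta I_\kappa\qquad\text{if }\ \cR_\kappa\le\delta_\vartheta .
\end{equation}
\end{prop}

\begin{proof}
We linearize by compactness. Consider a sequence of pairs $(u,\kappa)$ such that
\[
\e^2:=\cR_\kappa\to0,\qquad I_\kappa+m_0^{3/2}+\kappa m_0=o(\e^2).
\]
Quantities which are $o(\e^2)$ are called \emph{negligible}. A set is \emph{exceptional} if it is contained in $B\cap\{|w|>\vartheta\}$ for some fixed $B$ and $\vartheta$. By Lemma~\ref{L:Poi} and \eqref{Dk}, the integral of $1+|u|^3+D$ over an exceptional set is negligible. In particular, so is $\int_B|w|^3$. We may assume that $w/\e\rightharpoonup\bar w=(\bar f,\bar g)$ in $L^2$.

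\smallskip\noindent\textbf{Step 1: away from the supports.}
Fix $\rho>0$. The integral of $M(1+|x|^2)$ over $\{r>\beta+\rho\}$ is $O(\e^2)$. By \eqref{MN} and Lemma~\ref{L:Poi}~$(i)$, the integral of $M^2$ over this set is negligible. Let $\chi$ be a cutoff supported in it and equal to $1$ for $r>\beta+2\rho$. Multiplying \eqref{MN} by $\chi Mx$ gives
\[
\int\chi\theta_MM|x|^2=\frac12\int M^2\dv(\chi x)+\int\chi M\varrho_M\cdot x .
\]
So $f^2+f|x|^2$ has a negligible integral over $\{r>\beta+2\rho\}$.

The same argument with $N$ shows that $g^2+g|x|^2$ has a negligible integral over $\{r>\gamma+2\rho\}$. Indeed, $N\le f$ wherever $\theta_N\le0$. The integral of $g^2$ over $\{s\ge2\kappa\}$ is negligible by \eqref{Dk}.

On an empty ray, Lemma~\ref{L:Poi}~$(i)$ gives $\int_{\{r>\alpha/2\}}g^2\ls m_0^{1/2}(m_0+\e^2)$. Hence $\int g^2$ is negligible on the whole ray. As above, so is $\int g|x|^2$ over $\{r>\beta+2\rho\}$. Also $\int_{\{0<s<2\kappa\}}(Q-\mu)g\ls\kappa m_0$ on this ray.

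\smallskip\noindent\textbf{Step 2: inside the supports.}
Let $\Omega\Subset\{F>0\}$ be a smooth connected open set. With $\varphi$ as in the proof of Lemma~\ref{L:Poi}, set $\phi=(p-P)\chi(\varphi)$. Here $\chi=1$ near $0$, and its support is so small that $f\gs1$ and $|w|\le1$ at the points of $\Omega$ where $\chi(\varphi)\ne0$. Then $\int_\Omega|\nabla\phi|^2$ and $\int_\Omega|p-P-\phi|^2$ are negligible. By Poincar\'e's inequality, $(p-P)/\e$ converges to a constant $\bar\lambda$ in $L^2_{\rm loc}(\{F>0\})$. Likewise, $(q-Q)/\e$ converges to a constant $\bar\mu$ in $L^2_{\rm loc}$ of each component of $\{G>0\}$.

\smallskip\noindent\textbf{Step 3: the edges.}
Near each edge of a support we choose an unknown $n$ and a radial coordinate $\sigma$ as follows:
\[
\begin{array}{lll}
r=\beta,\text{ non-empty ray}:&n=M,&\sigma=k'(r^2-\beta^2)/(2\nu');\\
r=\beta,\text{ empty ray}:&n=M,&\sigma=(r^2-\beta^2)/(2a_1+2b);\\
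r=\gamma,\text{ non-empty ray}:&n=N,&\sigma=(r^2-\gamma^2)/(2b+2a_2);\\
r=\alpha>0,\text{ non-empty ray}:&n=N,&\sigma=k(\alpha^2-r^2)/(2\nu).
\end{array}
\]
We work in a range $-2\rho<\sigma<\sigma_1$. The number $\sigma_1>0$ is small and fixed, except in the last case, where it corresponds to $s=2\kappa$.

At $U$, the function $n$ equals $(-\sigma)_+$. By \eqref{MN}, $\p_\sigma n=-\theta+\varrho$, where $\int n\varrho^2$ is negligible and $\theta=1$ outside a set $\Sigma$. In the first and last cases, $\Sigma$ is exceptional. In the second case, $\theta>0$ and $n\le g$ on $\Sigma$. In the third case, $n\le f$ on $\Sigma$. So $\int_\Sigma n^2$ is always negligible, and so is the integral of $n$ over $\{\theta\le0\}$.

Set $v=n-(-\sigma)_+$ and $H=v^3/3+|\sigma|v^2/2\ge0$. A computation on each side of $\sigma=0$ gives
\[
\p_\sigma H=-\frac{v^2}2-\theta n\sigma_++(1-\theta)nv+n(v+\sigma_+)\varrho .
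\]
Integrate from $-\rho'$ to $\sigma_1$, average over $\rho'\in(\rho,2\rho)$, and integrate over the directions. The last two terms are negligible by the Cauchy--Schwarz inequality, because $|v|\ls|w|$ and $\int n(v+\sigma_+)^2\ls\e^2$. We obtain
\begin{equation}\label{edge}
\int_{\{-\rho<\sigma<\sigma_1\}}(v^2+n\sigma_+)\le C\int_{\{-2\rho<\sigma<-\rho\}}v^2+o(\e^2),
\end{equation}
with $C$ independent of $\rho$.

\smallskip\noindent\textbf{Step 4: contact at the origin.}
Consider rays on which $\alpha=0$ and $G(0)=0$, so that $G=kr^2/(2\nu)$ near $0$. Let $v=N-G$. Near the origin $\{g>f\}$ is exceptional, so $\int N|\p_rv|^2$ is negligible there.

Let $z=\max\{v,0\}$. Then $N\ge G$ where $z>0$, and $\p_r(r^dz^2)=dr^{d-1}z^2+2r^dz\p_rz$. Next let $z=\max\{-v,0\}\le G$. Then $N=G-z$ where $z>0$, and $H=r^{d-2}(Gz^2/2-z^3/3)$ satisfies
\[
0\le H\ls r^dz^2,\qquad \p_rH\ge cr^{d-1}z^2-Cr^{d-1}z\sqrt N\,|\p_rz| .
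\]
Integrating and averaging as in Step~3, we get on these rays
\begin{equation}\label{center}
\int_{\{r<\rho\}}v^2\le C\int_{\{\rho<r<2\rho\}}v^2+o(\e^2).
\end{equation}

\smallskip\noindent\textbf{Step 5: conclusion.}
On the strips on the right-hand sides of \eqref{edge} and \eqref{center}, Steps~1 and~2 show that $w/\e$ converges strongly to a limit bounded independently of $\rho$. These right-hand sides are therefore at most $C\rho\e^2+o(\e^2)$. Near each edge, $v$ determines one component of $w$, up to terms negligible in $L^2$. The other component is then controlled by Step~1 or Step~2.

Letting $\rho\to0$, we conclude that $w/\e\to\bar w$ strongly in $L^2$ and $L^1$, and that the last two terms of $\cR_\kappa$ are negligible. Moreover $\bar f=0$ on $\{F=0\}$ and $\bar g=0$ on $\{G=0\}$. Hence $\|\bar w\|_2=1$ and $\int\bar f=\int\bar g=0$. With $\bar\Delta=\lim\Delta/\e$, Step~2 gives
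\begin{equation}\label{lin}
\int A\bar w\cdot\bar w=(\bar\mu_+-\bar\mu_-)\bar\Delta ,
\end{equation}
where the right-hand side is zero if $\{G>0\}$ is connected. Thus $\bar\Delta\ne0$. If \eqref{coer} failed, there would be such a sequence with $\bar\Delta=0$. This proves \eqref{coer}.

For types (D) and (E), $\bar g$ equals a constant $\bar v_\pm$ on $\{\alpha_\pm<\pm x<\beta_\pm\}$, and $\bar\mu_\pm=b\bar\lambda/a_1+\nu\bar v_\pm$. The condition $\int\bar f=0$ reads
\[
(\beta_++\beta_-)\bar\lambda=b(\beta_+-\alpha_+)\bar v_++b(\beta_--\alpha_-)\bar v_- .
\]
Since $\bar g=\bar\mu_\pm/a_2$ for $\beta<r<\gamma$, the integral $\int\bar g$ is a combination of $\bar v_+$ and $\bar v_-$ with positive coefficients. Hence $\bar v_-=-c_0\bar v_+$ for some $c_0>0$, and $\bar w$ is $\bar v_+$ times a fixed function. By \eqref{lin}, $\bar v_+\bar\Delta>0$. Therefore $\bar v_\pm=v_\pm\bar\Delta$, where $v_-<0<v_+$ depend only on $U$.

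If \eqref{level} failed, there would be a sequence as above along which its left-hand side exceeds $\vartheta\Delta^2$. This is impossible, since that left-hand side is negligible and $\bar\Delta\ne0$.
\end{proof}

By Lemma~\ref{L:Poi}~$(i)$, applied to $N$ on $\{s>\kappa_0\}$, we have $I_{\kappa_0}\ls I+m$. So \eqref{exp} and \eqref{coer} give, when $\cR_{\kappa_0}$ is small,
\begin{equation}\label{full}
E(u)-E(U)\le C(I+m+m_0+\Delta^2)+(\mu_+-\mu_-)\Delta .
\end{equation}

\section{Exponential convergence}\label{S:exp}

\subsection{Convergence and first estimates}

\begin{lemma}\label{L:conv}
If $d\ge2$, the minimizer $U$ is a profile, and $e(t)\to0$ for every weak solution.
\end{lemma}

\begin{proof}
Choose $t_j\to\infty$ such that $u_j=u(t_j)$ satisfies $I(u_j)\to0$. By \eqref{MN}, $M_j^{3/2}$ and $N_j^{3/2}$ are bounded in $H^1$. The second moments are bounded too, so a subsequence of $(u_j)$ converges in $L^1\cap L^2$ to some $U\in\cK$.

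For $\vartheta>0$, the functions $\max\{M_j,\vartheta\}$ and $\max\{N_j,\vartheta\}$ converge weakly in $H^1_{\rm loc}$. Up to $o(1)$ in $L^2$, their gradients are parallel to $x$ and bounded by $C|x|$. So $U$ is radial and locally Lipschitz. On $\{M>\vartheta\}$, the quantity $a_1f+bg$ is a fixed Lipschitz function of these two truncations. We may therefore pass to the limit and find $\nabla P=0$ on $\{F>0\}$. Similarly $\nabla Q=0$ on $\{G>0\}$. Thus $U$ is a profile, hence the minimizer.

Finally, the identity $\int(f\nabla p+g\nabla q)\cdot x=2\int(f+g)V-\frac d2\int Au\cdot u$ shows that $E(u_j)\to E(U)$.
\end{proof}

In the rest of this section, $u$ is as in Theorem~\ref{T1} or Theorem~\ref{T2}, and $t$ is large. Then $u(t)\to U$ in $\cX$ and $e(t)=\int_t^\infty I$. For type (A), \eqref{full} gives $e\ls I$, hence exponential decay.

If $d=1$, a time is called \emph{regular} when $I\le1$. At such times $w$ is uniformly small on bounded sets, by Lemma~\ref{L:Poi}. In particular $g\le f$ and $f\gs1$ in the gap. At the other times, $1<I\ls I_\kappa$ by \eqref{Dk}. Both facts only require $\|w\|_2$ to be small.

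\begin{lemma}\label{L:stat}
Let $d=1$ and let $\|w\|_2$ be small.
\begin{itemize}
\item[$(i)$] Fix $r_0>0$. There is $\delta_0>0$ with the following property. If $I\le1$, $r_0\le r_1<r_2<r_2+h\le\alpha$, and $\int_{r_2}^{r_2+h}g\le\delta_0h^2$ on some ray, then
\[
\sup_{[r_1,r_2]}g^2+\int_{r_1}^{r_2}g\ls\int_{r_1}^{r_2+h}D .
\]
\item[$(ii)$] Fix $h>0$. If $\|w\|_2\le\delta_h$, then $\int_{\{s>h\}}(g^2+x^2g)\le C_hI$. In particular $I_{\kappa_0}\ls I$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$: In the gap, $\p_rg=kr/\nu+\varrho$ with $g\varrho^2\ls D$. Hence $\p_r(g^2)\ge cg-CD$ on $[r_0,\alpha]$. Suppose that $g(r)^2+c\int_r^{r_2}g>C\int_{r_1}^{r_2+h}D$ for some $r\in[r_1,r_2]$. Then $y(r')=\int_{r_2}^{r'}g$ satisfies $(y')^2>cy$ on $[r_2,r_2+h]$. So $y(r_2+h)\ge ch^2/4$, which is impossible if $\delta_0<c/4$.

$(ii)$: We may assume $I\le1$ and $h<\alpha/2$. By $(i)$, $g(\alpha-h)^2\ls I$. Now integrate $\p_r(rg^2)=g^2+2kr^2g/\nu+2rg\varrho$ over $(0,\alpha-h)$.
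\end{proof}

\begin{lemma}\label{L:apr}
For large $t$,
\[
\cR_{\kappa_0}+m_0+\int s_+|x|^2g\ls e .
\]
For type {\rm(B)}, also $\int s_+g+|\Delta|\ls e$. For type {\rm(D)}, also $|\Delta+m|\ls e$.
\end{lemma}

\begin{proof}
For $d\ge2$, or if there is no gap, this follows from \eqref{exp}. Let $d=1$, and let $\xi$ satisfy $|\xi'|\ls|x|\mathbf 1_{\{s>\kappa_0\}}$. By Lemma~\ref{L:stat}~$(ii)$, $|\frac d{dt}\int\xi g|\ls I$. Hence
\begin{equation}\label{xi}
\Big|\int\xi(g-G)\Big|\ls e .
\end{equation}
This gives $m_0\ls e$.

Next let $Z=\mu_+$ for $x\ge0$ and $Z=\max\{\mu_-,\mu_+-Lx^2\}$ for $x\le0$. We take $L>k$ so large that $Z'$ is supported in $[-\alpha_-/2,0]$. Then \eqref{xi} applies to $Z$, and
\[
e=\int\Big(\frac12Aw\cdot w+(P-\lambda)f+(Q-Z)g\Big)+\int Z(g-G).
\]
In the gap, $Q-Z\gs sx^2$, and even $Q-Z\gs s$ for type (B). On $\{s<2\kappa_0\}$ we have $Z=\mu$. The negative part of $Q-Z$ contributes $O(m_0)$. This proves all the bounds except those involving $\Delta$. These follow from \eqref{xi}, applied to a function rising from $0$ to $1$ on $(-\alpha_-+\kappa_0,-\alpha_-/2)$.
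\end{proof}

Since $\cR_\kappa\le\cR_{\kappa_0}$, this lemma proves $\|w\|_\cX^2\ls e$ and allows us to use Proposition~\ref{P:coer}.

\subsection{A truncated energy}
Let $Q_\kappa=Q-\mu$ for $r\ge\alpha$, and $Q_\kappa=k\int_r^\alpha\omega\,r'dr'$ in the gap. There, $Q_\kappa\asymp\min\{s,\kappa\}$. Let $\kappa_\pm\ls\kappa$ be the limits of $Q_\kappa$ at the origin along the rays; they coincide if $d\ge2$. The function $Z_\kappa=Q-Q_\kappa+\kappa_\pm$ is Lipschitz, with $\nabla Z_\kappa=-(1-\omega)kx$. We set
\begin{equation}\label{Lk}
\begin{split}
\cL_\kappa&=E(u)-E(U)-\int Z_\kappa(g-G)\\
&=\int\Big(\frac12Aw\cdot w+(P-\lambda)f+Q_\kappa g\Big)+(\kappa_--\kappa_+)\Delta .
\end{split}
\end{equation}
By Lemma~\ref{L:chain},
\begin{equation}\label{dL}
-\cL_\kappa'=I_\kappa-\int(1-\omega)g^2-k\int(1-\omega)g\,x\cdot(\nabla q+kx).
\end{equation}

\begin{lemma}\label{L:fall}
\begin{itemize}
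\item[$(i)$] Let $d=1$. There is $\delta_1>0$ such that $\cL_\kappa'\le-cI_\kappa$ at almost all times when $\|w\|_2\le\delta_1$ and $\int_{\{s>\kappa/2\}}x^2g\le\delta_1\kappa^2$.
\item[$(ii)$] Let $d\ge2$, let $t_0$ be large, and set $e_0=e(t_0)$ and $\kappa=e_0^{1/(5d+6)}$. Then $\cL_\kappa'\le-I_\kappa+C\kappa(I+e_0)$ for almost all $t\ge t_0$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$: If $I>1$, then $I_\kappa\gs1$. Young's inequality in \eqref{dL} gives $-\cL_\kappa'\ge I_\kappa/2-C\|w\|_2$, which suffices.

At a regular time, insert $g(q_x+kx)=\frac\nu2(g^2)_x+\frac b{a_1}gp_x$ in \eqref{dL} and integrate by parts. This produces the term $\frac{k\nu}2\int(1-\omega)g^2$, and Young's inequality gives
\[
-\cL_\kappa'\ge cI_\kappa-C\int g^2\big(|\omega'|+(1-\omega)x^2\big).
\]
For a small fixed $r_0$, we have $\omega'=0$ on $\{0<r<r_0\}$, and this part of the last integral is absorbed by $cI_\kappa$. On the rest of $\{s>\kappa\}$, the bracket is $\ls\omega/\kappa$.

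Cover that set by adjacent intervals $J$ of length at most $\kappa/2$, and let $J'$ be $J$ extended outwards by $\kappa/2$. We may choose them so that the $J'$ have bounded overlap. The weight $\omega$ varies by a bounded factor on each $J'$. We apply Lemma~\ref{L:stat}~$(i)$ with $h=\kappa/2$, and bound $\int_Jg$ by the geometric mean of $C\delta_1\kappa^2$ and $C\int_{J'}D$. This gives
\[
\int_Jg^2\le\sup_Jg\int_Jg\ls\sqrt{\delta_1}\,\kappa\int_{J'}D .
\]
The remaining error is thus $\ls\sqrt{\delta_1}\int\omega D\le\sqrt{\delta_1}I_\kappa$, and it is absorbed if $\delta_1$ is small.

$(ii)$: All integrals are over $\{s>\kappa\}$. There $\int g\ls e_0/\kappa=\kappa^{5(d+1)}$, so Lemma~\ref{L:Poi}~$(i)$ gives $\int g^2\ls\kappa^4(I+e_0)$.

Write $g(\nabla q+kx)=\nu N\nabla N+\Xi$. After an integration by parts, the first term contributes $O(\kappa^{-1}\int g^2)$ to \eqref{dL}. Let $\Sigma=\{g>f\}\cup\{f<F/2\}$. Off $\Sigma$, we have $|\Xi|\ls g\sqrt D$. On $\Sigma$, we have $|\Xi|\ls\sqrt{gD}+g$ and $|w|\gs1$. Hence $|\Sigma|\ls e_0$ and $\int_\Sigma g\ls\kappa^2(I+e_0)$. Altogether, $\int|\Xi|\ls\kappa(I+e_0)$.
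\end{proof}

The next lemma uses that the drift in the gap is expanding. Fix a smooth function $\zeta(u)\in[0,1]$ with compact support in $\{f>0\}$. We take it equal to $1$ in a neighborhood of the values of $U$ on the closed gap and near the origin.

\begin{lemma}\label{L:hole}
Let $U$ be of type {\rm(B)}, let $\tau\in(0,1)$ be fixed, and let $4\kappa\le\kappa_0$. Let $\chi$ be a smooth cutoff, non-increasing along rays, with $\chi=1$ for $s\ge\kappa_0$ and $\chi=0$ for $s\le\kappa_0/2$. Then $Y=\int\chi^2\zeta(u)^2g^{1+\tau}$ satisfies, in the integrated sense,
\[
Y'\le-kd\tau Y+C\big(I_\kappa+\|w\|_2^2\big).
\]
\end{lemma}

\begin{proof}
We replace $g^{1+\tau}$ by $\Phi(g)$, where $\Phi''=(g+\delta)^{\tau-1}$ and $\Phi(0)=\Phi'(0)=0$, and let $\delta\to0$ at the end. On the support of $\zeta$, uniformly in $\delta$, we have $\tau\Phi'\le g\Phi''\ls1$. Hence
\[
\Phi\ls g,\qquad \Phi'\ls\sqrt{g\Phi''},\qquad g\Phi'-\Phi\ge\tau\Phi .
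\]
On the support of $\chi\zeta(u)$, \eqref{pq} gives $|\nabla p|^2+g|\nabla g|^2+g^2\ls D_\kappa$ and $|\nabla u|\ls|\nabla p|+|\nabla g|+1$. The derivatives of $\zeta$ vanish outside a set $\Sigma$ on which $|w|\gs1$. Put $S=\chi\zeta\sqrt{g\Phi''}\,|\nabla g|$.

In the formula of Lemma~\ref{L:chain}, the terms containing a derivative of $\zeta$ are bounded by $C(S|\nabla p|+D_\kappa+\mathbf 1_\Sigma)$. The remaining term is
\[
-\int\zeta^2g\Big(\nu\nabla g+\frac b{a_1}\nabla p-kx\Big)\cdot\nabla(\chi^2\Phi').
\]
The first two summands contribute at most $\int\big(-\nu S^2+CS(|\nabla p|+g)+CD_\kappa\big)$. After an integration by parts, the third contributes
\[
-kd\int\zeta^2\chi^2(g\Phi'-\Phi)+k\int\zeta^2\Phi\,x\cdot\nabla\chi^2-k\int\chi^2(g\Phi'-\Phi)\,x\cdot\nabla[\zeta(u)^2].
\]
The second integral is non-positive, and the last one is $O(I_\kappa+|\Sigma|)$. We conclude by Young's inequality and $|\Sigma|\ls\|w\|_2^2$.
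\end{proof}

\subsection{Types (B) and (C)}
We show that there are $\theta>0$ and $C_1$ such that, for all large $t_0$ with $e_0=e(t_0)>0$,
\begin{equation}\label{step}
e\big(t_0+C_1\log(1/e_0)\big)\le e_0^{1+\theta}.
\end{equation}
This implies exponential decay. Indeed, iterating \eqref{step} gives times $t_n$ for which $L_n=\log(1/e(t_n))$ satisfies $L_{n+1}\ge(1+\theta)L_n$ and $t_{n+1}-t_n=C_1L_n$. Hence $t_{n+1}-t_0\ls L_n$.

\smallskip\noindent\textbf{Step 1: decay of the truncated dissipation.}
For type (B), take $\kappa=e_0^{\sigma}$ with $\sigma=1/(5d+6)$. For type (C), take $\kappa=K\sqrt{e_0}$ with a large constant $K$. By Lemma~\ref{L:apr}, Lemma~\ref{L:fall} applies for all $t\ge t_0$.

By \eqref{coer}, $\cR_\kappa\ls I_\kappa+\kappa e_0$. For type (C) this uses $|\Delta|\le m_0+m$. We claim that also
\[
\cL_\kappa\ls I_\kappa+\kappa e_0 .
\]
For type (B), this follows from \eqref{Lk}, because \eqref{Dk} gives $\kappa\int_{\{s\ge2\kappa\}}g\ls I_\kappa+\kappa m$. For type (C), we have $\cL_\kappa\ls\cR_\kappa$, because $\kappa_+=0$, $-\Delta$ is the mass on the left ray, and $Q_\kappa\le\kappa_-$ in the gap.

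Moreover $\cL_\kappa\ge0$. This is clear from \eqref{Lk} if $d\ge2$. If $d=1$, it holds because $\cL_\kappa$ decreases to $0$. Lemma~\ref{L:fall}, the bound $\int_{t_0}^\infty I=e_0$, and Gronwall's lemma now give $\cL_\kappa\ls\kappa e_0$ for $t\ge t_1:=t_0+C\log(1/e_0)$. Consequently,
\begin{equation}\label{Ik}
\int_t^{t+1}\big(I_\kappa+\|w\|_2^2\big)\ls\kappa e_0\quad\text{for }t\ge t_1,\qquad \int_{t_1}^\infty I_\kappa\ls\kappa e_0\quad\text{if }d=1 .
\end{equation}

\smallskip\noindent\textbf{Step 2: mass does not flow towards the origin.}
Let $d=1$, and consider a ray with $\alpha>0$. Let $\xi$ vanish on the other ray. On this ray, let $\xi$ be smooth and non-decreasing in $r$, with $\xi=r$ near $0$ and $\xi=1$ for $s\le\kappa_0$. At regular times,
\[
\frac d{dt}\int\xi g=k\int x\xi'g+\frac\nu2\int\xi''g^2-\frac b{a_1}\int\xi'gp_x\ge-CI_\kappa ,
\]
since the singular part of $\xi''$ is positive. At other times the derivative is $O(\sqrt I)=O(I_\kappa)$. Integrating up to $t=\infty$ gives
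\begin{equation}\label{up}
\int\xi(g-G)\ls\kappa e_0,\qquad t\ge t_1 .
\end{equation}

\smallskip\noindent\textbf{Step 3: type (B).}
Apply Lemma~\ref{L:hole} with $\tau=\sigma/2$. By \eqref{Ik}, $Y\ls\kappa e_0=e_0^{1+\sigma}$ for $t\ge t_1+C\log(1/e_0)$. Since $g\ls|w|^2$ at the points of the gap where $\zeta(u)\ne1$, we get
\[
m\ls Y^{1/(1+\tau)}+\|w\|_2^2\ls e_0^{1+2\theta}+I_\kappa,\qquad 1+2\theta:=\frac{1+\sigma}{1+\tau}.
\]
If $d=1$, then \eqref{up} on both rays gives $m_0\le|\Delta|\le m+C\kappa e_0$. In every dimension, \eqref{full} therefore yields
\[
e'\le-ce+Ce_0^{1+2\theta}+CI_\kappa .
\]
Gronwall's lemma and \eqref{Ik} give \eqref{step}.

\smallskip\noindent\textbf{Step 4: type (C).}
Now \eqref{up} reads $\int_{\{x<0\}}\min\{|x|,1\}g\ls e_0^{3/2}$. At regular times, $g^2+gg_x^2\ls D_\kappa$ on $\{s>\kappa_0\}$. On this set we thus have
\[
\sup g^{5/2}\ls\int g^{3/2}|g_x|+\Big(\int g^2\Big)^{5/4}\ls I_\kappa .
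\]
Splitting the left ray at $r=e_0^{9/20}$, we find
\[
m+m_0+|\Delta|\ls e_0^{9/20}I_\kappa^{2/5}+e_0^{21/20}\ls e_0^{21/20}+e_0^{-9/20}I_\kappa .
\]
By \eqref{full}, $e'\le-ce+Ce_0^{21/20}+Ce_0^{-9/20}I_\kappa$ for $t\ge t_1$. This inequality is trivial when $I>1$. Since $\int_{t_1}^\infty e_0^{-9/20}I_\kappa\ls e_0^{21/20}$, we obtain \eqref{step} again.

\smallskip
Together with Theorem~\ref{T3}, this proves Theorem~\ref{T2} and Theorem~\ref{T1}~$(iii)$.\qed

\section{Algebraic convergence}\label{S:alg}

Let $d=1$ and let $U$ be of type (D) or (E). Multiplying $u$ and dividing $A$ by the same constant, we may assume $k=2\nu$. Then $G=x^2$ on $[0,\beta_+]$. With $v=g-x^2$, \eqref{pq} gives
\[
q_x=\nu v_x+\frac b{a_1}p_x .
\]
Fix $r_*>0$ so small that, on $[-2r_*,2r_*]$, we have $G<F/2$ and $\zeta=1$ near the values of $U$. For type (D) we also require $4r_*<\alpha_-$. The two lemmas below concern arbitrary weak solutions close to $U$; convergence to $U$ is not assumed.

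\subsection{The flux through the neck}
For small $\e>0$, let
\[
X=\sqrt{x^2+\e^2},\qquad h_\pm(g,x)=\min\Big\{1,\frac{4\,(\pm(g-X^2))_+}{\e X}\Big\}.
\]
Let $\chi$ be a smooth cutoff supported in $(-2r_*,2r_*)$ and equal to $1$ on $[-r_*,r_*]$. Let $\xi_-=(1-\chi)\mathbf 1_{\{x>0\}}$. Let $\xi_+(x)=\xi_1(x/\e)$, where $\xi_1$ increases smoothly from $0$ to $1$ on $[0,1]$. We define two nonlinear versions of the mass on the right:
\begin{gather*}
\cY_\pm=\int\xi_\pm(g-G)+\int\zeta(u)\Psi_\pm(g,x),\\
\Psi_+=-\xi_+\chi\int_0^gh_+(g',x)\,dg',\qquad \Psi_-=\chi\int_0^g(1-h_-(g',x))\,dg' .
\end{gather*}

\begin{lemma}\label{L:neck}
If $\e$ and $\|w\|_2$ are small, then
\begin{align}
\cY_+'&\ge-C\e^3-\frac C\e\big(I_\kappa+\|w\|_2^2\big),\label{Y+}\\
\cY_-'&\le-c\e^3+\frac C\e\Big(I_\kappa+\int_0^{2r_*}(\e^2-v)_+^2\Big)\qquad\text{for type {\rm(D)}}.\label{Y-}
\end{align}
\end{lemma}

\begin{proof}
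\textbf{Regular times.} On $[-2r_*,2r_*]$ we have $\zeta(u)=1$ and $p_x^2\ls D_\kappa$. Hence
\[
\cY_\pm'=-\int gq_x\,\p_x[\xi_\pm+\p_g\Psi_\pm].
\]
Write $h=h_\pm(g(x),x)$, $z=Xh$, and $\bar v=(\pm(v-\e^2))_+$, so that $\e z\le4\bar v$. Where $0<h<1$ we have $g=X^2\pm\e z/4$, and $h_x=0$ almost everywhere else. Therefore
\begin{equation}\label{id}
\pm gv_xh_x=\frac\e4\Big(X^2\pm\frac{\e z}4\Big)z_xh_x .
\end{equation}
Using $h_x=z_x/X-zX'/X^2$, $X''=\e^2/X^3$, $z\le X$, and $\e\le X$, we find
\[
X^2z_xh_x=Xz_x^2+\tfrac12X''z^2-\tfrac12(X'z^2)_x,\qquad|\e zz_xh_x|\le\tfrac32Xz_x^2+\tfrac12X''z^2 .
\]
Also $|gp_xh_x|\le2|p_x|(X|z_x|+z)$. By Young's inequality,
\[
\pm gq_xh_x\ge c\e(Xz_x^2+X''z^2)-\frac{\nu\e}8(X'z^2)_x-\frac C\e(p_x^2+\bar v^2).
\]
Let $\xi$ be $\xi_+$ or $1$. Multiply by $\xi\chi$ and integrate over $x>0$. Note that $X'(0)=0$ and $\xi'X'\ge0$, and that $h\ls\bar v/\e$ on the support of $\chi'$. We get
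\begin{equation}\label{right}
\pm\int_0^\infty\xi gq_x(\chi h)_x\ge c\e\int_0^{r_*}\xi(Xz_x^2+X''z^2)-\frac C\e\Big(I_\kappa+\int_0^{2r_*}\bar v^2\Big).
\end{equation}

For the sign $+$ we have $\bar v\le|w|$, and it remains to bound $\int_0^\e\xi_+'(1-h)gq_x$. On $(0,\e)$, $g\ls\e^2$ wherever $h<1$. The part containing $p_x$ is therefore $O(\e^3+I_\kappa)$. For the other part, let $B(g,x)=\int_0^g(1-h_+)g'dg'$. Then $B=O(\e^4)$, the partial derivative $B_x$ is $O(\e^3)$, and
\[
(1-h)gv_x=\p_x[B(g(x),x)]+O(\e^3).
\]
An integration by parts shows that this part is $O(\e^3)$. This proves \eqref{Y+}.

For the sign $-$ and type (D), $g$ is uniformly small on $[-2r_*,0]$. Hence $h=1$ on $[-2r_*,-r_*]$. The right-hand side of \eqref{id} equals
\[
\frac\e4\Big[\Big(X^3-\frac\e4X^2h\Big)h_x^2+xXhh_x-\frac\e4xh^2h_x\Big].
\]
On $(-r_*,0)$, integration by parts gives
\[
\int xXhh_x\ge\frac12\int X(1-h^2),\qquad \int xh^2h_x=\frac13\int(1-h^3)\le\frac12\int(1-h^2).
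\]
Together with $|gp_xh_x|\le X^2|p_xh_x|$, this yields
\begin{equation}\label{left}
-\int_{-r_*}^0gq_xh_x\ge c\e\int_{-r_*}^0\big(X^3h_x^2+X(1-h^2)\big)-\frac C\e I_\kappa .
\end{equation}
By the trace inequality on $(0,\e)$ and on $(-\e,0)$, the first terms on the right of \eqref{right} and \eqref{left} are at least $c\e^3h(0)^2$ and $c\e^3(1-h(0))^2$, respectively. Adding them proves \eqref{Y-}.

\smallskip\noindent\textbf{Other times.} Since $1<I\ls I_\kappa$, it suffices to show that $\mp\cY_\pm'\le CI/\e$. The linear part of $\cY_\pm$ contributes $O(\sqrt I/\e)$.

On the support of $\zeta\Psi_\pm$ we have $f\asymp1$ and $3\e^2/4\le g\ls1$. There $|p_x|\ls\sqrt D$ and $|u_x|\ls1+\sqrt D/\e$. Moreover $|\Psi_\pm|+|\p_g\Psi_\pm|\ls1$, the partial derivative of $\Psi_\pm$ in $x$ is $O(1/\e)$, and
\[
\p_x[\p_g\Psi_\pm]=v_x\,\p_g^2\Psi_\pm+O(1/\e).
\]
So all the terms in Lemma~\ref{L:chain} are $O((1+D)/\e)$, except $-\zeta gq_xv_x\p_g^2\Psi_\pm$. This one satisfies the required one-sided bound, because $q_xv_x\ge-Cp_x^2$ and $0\le\mp g\p_g^2\Psi_\pm\ls1/\e$.
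\end{proof}

Set $\cR^\circ=\|w\|_2^2+\int(P-\lambda)f+\int_{\{r>\gamma\}}(Q-\mu)g$.

\begin{lemma}\label{L:budget}
Let $U$ be of type {\rm(D)} and let $\e$ be small. Assume that
\begin{alignat*}{2}
\cR_{\kappa_0}+\int_{\{s>\kappa_0\}}x^2g+|\Delta+m|&\ls\e^2&\qquad&\text{on }[t_0,t_1],\\
\cR^\circ+\int_{\{0<s<\kappa_0\}}\min\{s,\e\}g&\ls\e^3&&\text{at }t_0 .
\end{alignat*}
Then, for some $\kappa\asymp\e$, we have $\int_{t_0}^{t_1}I_\kappa\ls\e^3$, and $\cR_\kappa\ls I_\kappa+\e^4$ on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
Let $\kappa=K\e$ with $K\ge1$. We have $\kappa_+=0$, and $0\le\kappa_--Q_\kappa\ls\kappa x^2$ on $\{s>\kappa_0\}$. By \eqref{Lk}, $\cL_\kappa$ differs by $O(\kappa\e^2)$ from a quantity comparable to
\[
\cR^\circ+\int_{\{0<s<\kappa_0\}}\min\{s,\kappa\}g ,
\]
with constants independent of $K$. In particular $\cL_\kappa(t_0)\ls\kappa\e^2$. As long as $\cL_\kappa\le\cL_\kappa(t_0)$, it follows that $\int_{\{s>\kappa/2\}}x^2g\le C\e^2$. Fix $K$ so large that $C\e^2\le\delta_1\kappa^2/2$. By continuity, Lemma~\ref{L:fall}~$(i)$ then applies on all of $[t_0,t_1]$, and it gives the first bound. The second follows from \eqref{coer} and $\Delta^2\ls\e^4+m^2$.
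\end{proof}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem~\ref{T1}~$(i)$]
We claim that $|\Delta|^{5/2}\ls I$ for large $t$. We may assume that $I\le c\Delta^2$ with $c$ small. Then the time is regular, and $\int_{-r_*}^{r_*}gv_x^2\ls I$. By \eqref{level}, on $[-r_*,r_*]$ the function $v$ takes a negative value and a value larger than $2l$, where $l\asymp|\Delta|$. Since $g\ge x^2+l$ on $\{v>l\}$,
\[
l\le\int_{[-r_*,r_*]\cap\{v>l\}}|v_x|\ls\sqrt I\,\Big(\int_\R\frac{dx}{x^2+l}\Big)^{1/2}\ls\sqrt I\;l^{-1/4}.
\]
This proves the claim. By \eqref{full}, $e\ls I+I^{4/5}$. Hence $e'\le-ce^{5/4}$ for large $t$, and $e(t)\le Ct^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}~$(ii)$]
Let $t_0$ be large, with $\e^2:=e(t_0)>0$. It suffices to find a constant $K\ge1$ such that $e(t_0+4K/\e)\le\e^2/2$. Indeed, $e$ then passes from $2^{-n}$ to $2^{-n-1}$ within a time $O(2^{n/2})$. Suppose that $e\ge\e^2/2$ on $[t_0,t_0+4K/\e]$.

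Choose $t_1\in[t_0,t_0+1/\e]$ with $I(t_1)\le\e^3$. By Lemmas~\ref{L:stat} and~\ref{L:apr}, $\Delta^2\ls\e^4+m^2\ls\e^3$ at that time, so \eqref{coer} gives $\cR_{\kappa_0}(t_1)\ls\e^3$. By Lemma~\ref{L:budget},
\[
\int_{t_1}^\infty I_\kappa\ls\e^3,\qquad \cR_\kappa\ls I_\kappa+\e^4 .
\]
Recall that $I\le I_\kappa/\kappa$ and $m\ls\sqrt{I_\kappa}$. By \eqref{full}, there is $c_1>0$ such that $c_1\e^2\le\Delta\ls\e^2$ at all times in $[t_1,t_0+4K/\e]$ for which $I_\kappa\le c_1\e^4$.

Put $\tilde\e^2=v_+c_1\e^2$. For any fixed $\vartheta>0$ we have
\[
\int_0^{2r_*}(\tilde\e^2-v)_+^2\le\vartheta\e^4+C_\vartheta I_\kappa .
\]
This follows from \eqref{level} if $I_\kappa\le c_1\e^4$, and from $\|w\|_2^2\ls I_\kappa+\e^4$ otherwise. Taking $\vartheta$ small and using \eqref{Y-} with $\tilde\e$ in place of $\e$, we obtain $\cY_-'\le-c\e^3+CI_\kappa/\e$.

Choose $t_2\in[t_1,t_1+K/\e]$ and $t_3\in[t_1+2K/\e,t_1+3K/\e]$ at which $I_\kappa\ls\e^4$. Integration gives
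\[
\cY_-(t_2)-\cY_-(t_3)\ge(cK-C)\e^2 .
\]
On the other hand, both times are regular, and $\|w\|_1\ls\e^2$ at both. Hence $|\cY_-(t_2)-\cY_-(t_3)|\ls\e^2$. The constants do not depend on $K$, so this is a contradiction for large $K$.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[End of the proof of Theorem~\ref{T1}]
Fix $U$ of type (D) or (E), and write $e=E(u)-E(U)$. By \eqref{exp}, as long as $\Delta\ge0$ and $e$ is small,
\begin{equation}\label{size}
e\asymp\cR^\circ+\int s_+g+\Delta\quad\text{for type (D)},\qquad e\asymp\cR^\circ\gs\Delta^2\quad\text{for type (E)}.
\end{equation}
For a small $\delta>0$, consider the relatively open set
\[
\mathcal O=\Big\{u\in\cK:\ \Delta>0,\quad e<\delta,\quad \cR^\circ<\Delta^{15/8},\quad \int_{\{s>0\}}g<\Delta\Big\}.
\]
It contains all sufficiently small positive multiples of $(0,\phi)$ added to $U$. Here $\phi$ is any smooth function with compact support in $\{G>0\}$ such that $\int\phi=0<\int_0^\infty\phi$.

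Let $u(t_0)\in\mathcal O$ and $\e^2=\Delta(t_0)$. By \eqref{size}, $\e$ is small when $\delta$ is. We claim that there is $t_1\ge t_0+c/\e$ such that
\begin{equation}\label{claim}
u(t_1)\in\mathcal O\qquad\text{and}\qquad\Delta\ge\e^2/2\ \text{ on }[t_0,t_1].
\end{equation}

Let $t_*\le\infty$ be the first time at which $\Delta=\e^2/2$ or, for type (E), at which $\Delta=2\e^2$. On $[t_0,t_*)$ we have
\begin{equation}\label{bud}
\int_{t_0}^{t_*}I_\kappa\ls\e^3,\qquad\cR_\kappa\ls I_\kappa+\e^4 .
\end{equation}
For type (D), this follows from \eqref{size} and Lemma~\ref{L:budget}, since $e(t_0)\ls\e^2$. For type (E), it follows from $I_\kappa=I$, $e(t_0)\ls\e^{15/4}$, and \eqref{coer}.

Use \eqref{Y+} with $K\e$ in place of $\e$. For $\tau\le1$ and $t\le\min\{t_*,t_0+\tau/\e\}$,
\[
\cY_+(t)\ge\cY_+(t_0)-C(K^3\tau+K^{-1})\e^2 .
\]
We fix $K$ large and then $\tau$ small, so that the last term is at most $\e^2/4$.

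Since $\Psi_+\le0$, we have $\cY_+\le\Delta+O(\e^3)$ at all times. Also $|\Psi_+|\ls\min\{|w|,|w|^2/(\e x)\}$ for $x>0$, and $\|w(t_0)\|_2\le\e^{15/8}$. Splitting the integral at $x=\sqrt\e$ gives
\[
\cY_+(t_0)\ge\e^2-C\e^{1/4}\|w(t_0)\|_2-C\e^{-3/2}\|w(t_0)\|_2^2=\e^2-o(\e^2).
\]
Thus $\Delta(t)\ge3\e^2/4-o(\e^2)$. For type (E), the same argument applied to the reflected solution gives $\Delta(t)\le5\e^2/4+o(\e^2)$. Hence $t_*>t_0+\tau/\e$.

By \eqref{bud}, there is $t_1\in[t_0+\tau/(2\e),t_0+\tau/\e]$ at which $I_\kappa\ls\e^4$. At that time $I\ls\e^3$ and $\cR^\circ\ls\e^4$, so $\cR^\circ<\Delta^{15/8}$. For type (D) and any fixed $\rho>0$, Lemma~\ref{L:stat}~$(ii)$ gives
\[
\int_{\{s>0\}}g\le2\sqrt\rho\,\|w\|_2+C_\rho I\le C\sqrt\rho\,\e^2+C_\rho\e^3 .
\]
This is less than $\e^2/2$ if first $\rho$ and then $\delta$ are small. This proves \eqref{claim}.

Now let $u(0)\in\mathcal O$. Iterating \eqref{claim} gives times $t_n\to\infty$ such that $t_{n+1}-t_n\ge c\Delta(t_n)^{-1/2}$ and $\Delta\ge\Delta(t_n)/2$ on $[t_n,t_{n+1}]$. For $n\ge1$ and $t\in[t_n,t_{n+1}]$, we get
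\[
\Delta(t)\ge\Delta(t_{n-1})/4\gs t_n^{-2}\ge t^{-2}.
\]
Since $\|w\|_1\ge\Delta$, the stated lower bounds follow from \eqref{size}.

Finally, the limit of $u$ is a steady state which is close to $U$ and has energy at least $E(U)$. By the facts recalled in Section~\ref{S:main}, it is $U$ itself.
\end{proof}

\appendix
\section{A chain rule}

\begin{lemma}\label{L:chain}
Let $u$ be a weak solution. Let $\Psi(u,x)$ be continuous, $C^1$ in $u$, and zero for large $|x|$. Assume that $\Psi_f$ and $\Psi_g$ are Lipschitz continuous with compact support in $[0,\infty)^2\times\R^d$. Then $t\mapsto\int\Psi(u,x)$ is locally absolutely continuous, and
\[
\frac d{dt}\int\Psi(u,x)=-\int\big(f\nabla p\cdot\nabla[\Psi_f(u,x)]+g\nabla q\cdot\nabla[\Psi_g(u,x)]\big).
\]
The same holds for $\Psi=\xi(x)f$ and $\Psi=\xi(x)g$ if $|\nabla\xi|\le C(1+|x|)$. Moreover $E(u(t))=E(u(0))-\int_0^tI$ for all $t\ge0$, and $u\in C([0,\infty);\cX)$.
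\end{lemma}

\begin{proof}
We use the standard mollification argument for renormalized solutions, denoting mollification in $x$ by a superscript $\delta$. The integrated identity holds for $u^\delta$, with the fluxes $(f\nabla p)^\delta$ and $(g\nabla q)^\delta$. The fields $\nabla[\Psi_f(u^\delta,x)]$ converge weakly in $L^2$ on bounded time intervals, and they vanish where $|u^\delta|$ exceeds some constant $L$.

Since $|(f\nabla p)^\delta|^2\le f^\delta D^\delta$ and $D^\delta\to D$ in $L^1$, the product of $(f\nabla p)^\delta$ with a continuous cutoff of $u^\delta$ converges strongly in $L^2$. The same is true for $g$. As $u^\delta(t)\to u(t)$ in $L^2$ for every $t$, we may pass to the limit. Linear functionals are handled by truncating $\xi$, because $\int(1+|x|)(f|\nabla p|+g|\nabla q|)\le C\sqrt I$ on bounded time intervals.

For the energy, let $\pi=\frac12Au\cdot u$ and take $\Psi=\chi(x/n)\,nS(\pi/n)$. Here $\chi$ is a cutoff equal to $1$ near $0$, and $S$ is smooth, equal to the identity near $0$, and constant near infinity. We have $\nabla\pi=f\nabla p+g\nabla q-(f+g)x$. Hence the term containing $S''$ is bounded by
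\[
C\big(D+(f+g)|x|^2\big)\mathbf 1_{\{\pi\ge cn\}},
\]
and the term containing $\nabla\chi$ is bounded by $Cn^{-3/4}\sqrt{\pi D}$. Letting $n\to\infty$ gives
\[
\frac d{dt}\int\pi=-\int\big(f\nabla p\cdot(\nabla p-x)+g\nabla q\cdot(\nabla q-x)\big).
\]
Adding the identity for $\int(f+g)V$ proves the energy identity. The continuity of $\int\pi$, together with weak continuity, gives continuity in $L^2$. The continuity of the masses and second moments then gives continuity in $\cX$.
\end{proof}

\end{document}
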